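\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\acts}{\curvearrowright}
\newcommand{\cork}{\operatorname{cr}}
\newcommand{\cg}{\operatorname{cg}}
\newcommand{\rg}{\operatorname{rg}}

\title{Failure of dynamical comparison for minimal actions of surface groups and cubulated hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
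Given a chain of finite-index subgroups of a finitely generated group, we study dynamical comparison for the minimal extensions of the associated odometer. When the coranks of the subgroups grow linearly in the index, we construct an almost one-to-one minimal extension without comparison. When the chain is normal and the ranks grow sublinearly, we show that every minimal extension has comparison. It follows that the fundamental group of every closed hyperbolic surface has a free minimal Cantor action without comparison, and that every non-elementary cubulated hyperbolic group has a topologically free one. This answers Melleray's comparison question in the negative for these groups, which include the fundamental groups of all closed hyperbolic $3$-manifolds.
\end{abstract}

\section{Introduction}

A minimal action of a group on the Cantor set has \emph{dynamical comparison} if a clopen set can be cut into finitely many clopen pieces and moved disjointly into any nonempty clopen set that is strictly larger for all invariant probability measures. Glasner and Weiss proved that minimal homeomorphisms have this property \cite{GW95}. Through the work of Kerr \cite{Ke20} and Kerr--Szab\'o \cite{KS20}, it has become one of the main tools for the classification of crossed products. Melleray asked whether it holds for every minimal Cantor action of a countable group \cite[Question 6.1]{Me22}.

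The answer is positive in the presence of amenability. Following work of Downarowicz--Zhang \cite{DZ23} and others, Glasner and Liu proved comparison for all Cantor actions of amenable groups \cite{GL26}. Gardella, Geffen, Kranz and Naryshkin proved it for amenable, minimal, topologically free actions of acylindrically hyperbolic groups \cite{GGKN23}; see \cite{ET26,LMW26} for amenable groupoids. In the other direction, Boldrini and Prasad found topologically free minimal Cantor actions of the infinitely generated free group $\F_\infty$ without comparison \cite{BP26}. They obtain the acting group as a generic countable subgroup of a Polish group, so their method does not allow one to prescribe it. To our knowledge, the question has remained open for topologically free actions of every one-ended hyperbolic group, beginning with surface groups.

In this article, we settle it for surface groups and for all non-elementary cubulated hyperbolic groups. The examples are extensions of odometers, and the obstruction is the growth of free quotients. Let $(\Gamma_n)$ be a \emph{chain} in a finitely generated infinite group $\Gamma$, that is, a decreasing sequence of finite-index subgroups with trivial intersection. Its \emph{corank gradient} and \emph{rank gradient} are
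\[
\cg(\Gamma_n)=\limsup_n\frac{\cork(\Gamma_n)}{[\Gamma:\Gamma_n]},\qquad
\rg(\Gamma_n)=\lim_n\frac{d(\Gamma_n)-1}{[\Gamma:\Gamma_n]},
\]
where $\cork$ is the largest rank of a free quotient and $d$ is the least number of generators. The second quantity was introduced by Lackenby \cite{La05}.

\begin{thm}[see Theorem \ref{main}]\label{introA}
If $\cg(\Gamma_n)>0$, then the odometer $\varprojlim\Gamma/\Gamma_n$ has a minimal, almost one-to-one Cantor extension that admits an invariant probability measure and does not have dynamical comparison.
\end{thm}

The failure is already visible in the group of coinvariants. We produce an integer-valued continuous function that has positive integral for every invariant measure, but is not cohomologous to a non-negative integer-valued function. The integrals can be kept above any number smaller than $\cg(\Gamma_n)$. The next result shows that some growth condition is needed, and that this bound cannot be improved in general.

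\begin{thm}[see Theorem \ref{upper}]\label{introB}
Let $X$ be a Cantor extension of the odometer $\varprojlim\Gamma/\Gamma_n$. Every $f\in C(X,\Z)$ whose integrals all exceed $\rg(\Gamma_n)$ is cohomologous to a non-negative function. If the chain is normal, $\rg(\Gamma_n)=0$, and $X$ is minimal, then $X$ has dynamical comparison.
\end{thm}

The combinatorial input to Theorem \ref{introA} is a numerical version of the game that Marks introduced in Borel combinatorics \cite{Ma16}; it is also related to the lower bound for sinkless orientation in distributed computing \cite{BFH16}. We use it to show that rounding a real flow on a tree by a continuous rule costs, at some vertex, almost one unit per generator. The game needs a tree, and the orbits of a free action of a one-ended group look nothing like trees. We get around this by never playing the game in the final system. We play it in a sequence of non-free systems that factor through larger and larger free quotients of the $\Gamma_n$, and whose local patterns converge to those of the final system. Minimality is arranged by fixing a sparse periodic set of coordinates and leaving the others free, as in the work of Giol and Kerr \cite{GK10}. The passage between flows and equidecompositions in Theorem \ref{introB} is in the spirit of Marks and Unger \cite{MU17}.

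We finish the article by finding chains with positive corank gradient. For surface groups every normal chain works, and the resulting actions are free.

\begin{thm}[see Corollary \ref{surfacecor}]\label{introC}
The fundamental group of every closed hyperbolic surface, and more generally every cocompact Fuchsian group, has a free minimal action on the Cantor set without dynamical comparison.
\end{thm}

For other groups we use non-normal chains, which give topologically free actions.

\begin{thm}[see Theorem \ref{split} and Corollary \ref{cubcor}]\label{introD}
Let $\Gamma$ be a finitely generated group that is not virtually cyclic. Suppose that a finite-index subgroup of $\Gamma$ splits non-trivially over a separable subgroup with trivial normal core. Then $\Gamma$ has a topologically free minimal action on the Cantor set without dynamical comparison. This applies to every non-elementary hyperbolic group that acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex.
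\end{thm}

In particular, the amenability assumption in \cite{GGKN23} cannot be dropped for any of these hyperbolic groups. By \cite[Proposition 2.18]{Me22}, the clopen type semigroups of all these actions fail to be almost unperforated. We do not decide whether the actions in Theorem \ref{introD} can always be chosen to be free; see Remark \ref{last}.

\section{Preliminaries}\label{prelim}

\paragraph{Topological dynamics.}
Throughout, $\Gamma$ is a finitely generated infinite group with neutral element $e$, and $\N=\{0,1,2,\dots\}$. A \emph{$\Gamma$-space} is a nonempty, compact, metrizable, zero-dimensional space $X$ with an action of $\Gamma$ by homeomorphisms. We write $M_\Gamma(X)$ for the compact, possibly empty, set of invariant probability measures, and $\mu(f)$ for $\int f\,d\mu$. The action on functions is $g\cdot f=f\circ g^{-1}$. The action is \emph{topologically free} if no $g\neq e$ fixes a nonempty open set pointwise.

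For $a,b\in C(X,\N)$, we write $a\preceq b$ if there are finitely many clopen sets $U_j$ and elements $g_j\in\Gamma$ with
\[
a=\sum_j1_{U_j}\qquad\text{and}\qquad\sum_j1_{g_jU_j}\leq b.
\]
This is the order of the clopen type semigroup \cite{Ke20,Me22}. It is transitive, compatible with sums, and implied by $a\leq b$. A minimal $\Gamma$-space has \emph{dynamical comparison} if $1_A\preceq1_B$ for all nonempty clopen sets $A,B$ such that $\mu(A)<\mu(B)$ for every $\mu\in M_\Gamma(X)$. This agrees with the definition by open sets \cite[Proposition 3.6]{Ke20}.

\paragraph{Flows.}
Fix a finite generating set $S$ of $\Gamma$. A \emph{flow} on $X$ is a tuple $\theta=(\theta_s)_{s\in S}$ of locally constant real functions. We think of $\theta_s(x)$ as an amount sent from $x$ to $sx$, so that the net inflow is
\[
\partial\theta=\sum_{s\in S}(s\cdot\theta_s-\theta_s).
\]
Note that $\mu(\partial\theta)=0$ for every $\mu\in M_\Gamma(X)$. Let $h$ be a locally constant function with values in a subgroup of $\R$, and let $g\in\Gamma$. By induction on the word length of $g$, we have $g\cdot h-h=\partial\theta$ for a flow $\theta$ with values in the same subgroup. In particular, the following definition does not depend on $S$.

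\begin{defn}
Two functions in $C(X,\Z)$ are \emph{cohomologous} if their difference is $\partial m$ for an integer-valued flow $m$. A function $f\in C(X,\Z)$ is \emph{effective} if it is cohomologous to a non-negative function.
\end{defn}

Effectiveness is preserved under sums, under passing to a larger function, and under pulling back along continuous equivariant maps. If $a\preceq b$, then $b-a$ is effective.

\paragraph{Finite-index subgroups.}
Let $\Delta\leq\Gamma$ have index $N$, and let $\pi:X\to\Gamma/\Delta$ be continuous and equivariant. The fiber $W=\pi^{-1}(\Delta)$ is a $\Delta$-space, and $X=\bigsqcup_{j=1}^N\gamma_jW$ for any left transversal $\gamma_1=e,\dots,\gamma_N$. Every $\Delta$-space $W$ arises in this way, from the induced space $X=\Gamma\times_\Delta W$. For $f\in C(X,\Z)$, we define $\cR f\in C(W,\Z)$ by
\[
\cR f(w)=\sum_{j=1}^Nf(\gamma_jw).
\]
Functions on $W$ are extended by zero to $X$ when needed.

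\begin{lem}\label{transfer}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] $f$ is effective for $\Gamma\acts X$ if and only if $\cR f$ is effective for $\Delta\acts W$.
\item[(ii)] If $f\geq0$, then $f\preceq\cR f\preceq f$ in $X$.
\item[(iii)] The formula $\mu(f)=\nu(\cR f)/N$ defines a bijection between measures $\nu\in M_\Delta(W)$ and measures $\mu\in M_\Gamma(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $f=\sum_j1_{\gamma_jW}f$ and $\cR f=\sum_j\gamma_j^{-1}\cdot(1_{\gamma_jW}f)$. This gives (ii) and the ``if'' part of (i). For $g\in\Gamma$, write $g^{-1}\gamma_j=\gamma_{\sigma(j)}\delta_j$, with $\sigma$ a permutation and $\delta_j\in\Delta$. Then
\[
\cR(g\cdot h-h)(w)=\sum_j\big(h(\gamma_{\sigma(j)}\delta_jw)-h(\gamma_{\sigma(j)}w)\big),
\]
which is cohomologous to zero on $W$. Since $\cR$ preserves non-negativity, (i) follows. The same identity shows that the measure $\mu$ in (iii) is invariant. The inverse map is $\mu\mapsto N\mu|_W$.
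\end{proof}

\paragraph{Odometers.}
Given a chain $(\Gamma_n)$, we set $N_n=[\Gamma:\Gamma_n]$, so that $N_n\to\infty$. The chain is \emph{normal} if each $\Gamma_n$ is normal in $\Gamma$. By Schreier's formula, the sequence $(d(\Gamma_n)-1)/N_n$ is non-increasing.

The \emph{odometer} $Z=\varprojlim\Gamma/\Gamma_n$ is a minimal $\Gamma$-space with a unique invariant measure, and it does not change when we pass to a subchain (see \cite{CP08}). We write $z_n\in\Gamma/\Gamma_n$ for the coordinates of $z\in Z$. An \emph{extension} of $Z$ is a $\Gamma$-space with a continuous equivariant map to $Z$. It is \emph{almost one-to-one} if the fibers over a dense $G_\delta$ set are singletons.

The point $(e\Gamma_n)_n$ has trivial stabilizer. Hence every minimal extension of $Z$ has a dense free orbit, and is therefore a topologically free action on the Cantor set. If the chain is normal, then $Z$ and all its extensions are free.

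The next lemma converts a non-effective function into a failure of comparison.

\begin{lem}\label{sets}
Let $X$ be a minimal extension of an odometer, with $M_\Gamma(X)\neq\emptyset$. If $X$ has dynamical comparison, then every $f\in C(X,\Z)$ with $\mu(f)>0$ for all $\mu\in M_\Gamma(X)$ is effective.
\end{lem}

\begin{proof}
By compactness, there is $\delta>0$ with $\mu(f)\geq\delta$ for all $\mu$. Choose a positive integer $K\geq\max|f|$, and then $n$ with $K/N_n<\delta$. We apply Lemma \ref{transfer} to the map $X\to\Gamma/\Gamma_n$. Write $\cR f=Kh+k$ with $h,k\in C(W,\Z)$ and $0\leq k<K$. Then $|h|\leq N_n$, so the clopen sets
\[
A=\bigsqcup_{j=1}^{N_n}\gamma_j\{h\leq-j\},\qquad B=\bigsqcup_{j=1}^{N_n}\gamma_j\{h\geq j\}
\]
satisfy $\cR(1_B-1_A)=h$. It follows that $\mu(B)-\mu(A)\geq(\delta-K/N_n)/K>0$ for every $\mu$. In particular $B\neq\emptyset$, and $1_A\preceq1_B$ by comparison (trivially so if $A=\emptyset$). Thus $h$ is effective, hence so is $\cR f$, and hence so is $f$.
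\end{proof}

\section{Corank growth and failure of comparison}\label{sect3}

We begin with free groups. Fix an integer $q\geq2$ and set $Q=\{0,\frac1q,\dots,\frac{q-1}q\}$. Let $\F_r$ be the free group on $a_1,\dots,a_r$, and consider the $\F_r$-space
\[
W_r=Q^{\F_r\times\{1,\dots,r\}},\qquad(hw)(g,i)=w(gh,i).
\]
It carries the flow $t=(t_1,\dots,t_r)$ given by $t_i(w)=w(e,i)$. The proof of the next proposition adapts the way in which winning strategies are combined in \cite{Ma16}.

\begin{prop}\label{game}
Let $u=(u_1,\dots,u_r)$ be a flow on $W_r$ such that each $u_i-t_i$ is integer-valued. Then there is $w\in W_r$ with
\[
\partial u(w)\leq-r\Big(1-\frac1q\Big).
\]
\end{prop}

\begin{proof}
Consider the tree with vertex set $\F_r$ in which $(g,i)$ is an oriented edge from $g$ to $a_ig$. Points of $W_r$ are labelings of its edges, and $\F_r$ acts on the tree by right translations. Removing an edge $\varepsilon$ divides the other edges into a \emph{tail side} and a \emph{head side}. The \emph{level} of an edge relative to $\varepsilon$ is the distance between the midpoints of the two edges. Since the $u_i$ are locally constant, there is $\ell\geq1$ such that $u_i(gw)$ depends only on the labels of $w$ at levels at most $\ell$ relative to $(g,i)$.

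Given an edge $\varepsilon=(g,i)$ and $\tau\in Q$, consider the following game between two players, Tail and Head. The edge $\varepsilon$ is labeled $\tau$. In round $j=1,\dots,\ell$, Tail labels the edges of level $j$ on the tail side, and then Head labels the edges of level $j$ on the head side. The outcome is $u_i(gw)$, where $w$ is any labeling that extends the play. Head tries to maximize it and Tail tries to minimize it.

This is a finite game of perfect information, so backward induction gives a value $v_i(\tau)$. Head has a strategy that guarantees an outcome at least $v_i(\tau)$, and Tail has one that guarantees an outcome at most $v_i(\tau)$. By translation, the value does not depend on $g$. It is the outcome of some play, so $v_i(\tau)\in\tau+\Z$. The $q$ numbers $v_i(\tau)$, $\tau\in Q$, are therefore distinct elements of $\frac1q\Z$, and we can choose $\tau_i^+,\tau_i^-\in Q$ with
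\begin{equation}\label{gap}
v_i(\tau_i^+)-v_i(\tau_i^-)\geq1-\frac1q.
\end{equation}

We now construct $w$. Call the $2r$ edges at the vertex $e$ \emph{central}. Label each outgoing edge $(e,i)$ by $\tau_i^+$, and each incoming edge $(a_i^{-1},i)$ by $\tau_i^-$. The \emph{branch} of a central edge is its side that faces away from $e$. It is the head side for an outgoing edge and the tail side for an incoming edge. The branches partition the non-central edges. We give central edges \emph{depth} $0$, and an edge in the branch of $\varepsilon$ has depth equal to its level relative to $\varepsilon$. An edge of depth $j$ that is different from $\varepsilon$ and outside its branch has level $j+1$ relative to $\varepsilon$.

We play the $2r$ games at the central edges simultaneously. In the game at $\varepsilon$, the player who owns the branch of $\varepsilon$ follows an optimal strategy, and the moves of the opponent are read off from the labels outside the branch. To move in round $j$, the owner of the branch needs at most the opponent's moves in rounds $1,\dots,j$. These are labels of depth at most $j-1$. Thus the labels of depth $j=1,\dots,\ell$ are well defined by induction on $j$. Label the remaining edges arbitrarily.

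The resulting labeling $w$ satisfies $u_i(w)\geq v_i(\tau_i^+)$ and $u_i(a_i^{-1}w)\leq v_i(\tau_i^-)$ for all $i$. By \eqref{gap},
\[
\partial u(w)=\sum_{i=1}^r\big(u_i(a_i^{-1}w)-u_i(w)\big)\leq-r\Big(1-\frac1q\Big).\qedhere
\]
\end{proof}

We return to the group $\Gamma$, with a generating set $S$ of cardinality $d$. Our alphabet is $\Sigma=Q^S$, and $\Gamma$ acts on $\Sigma^\Gamma$ by $(\gamma x)(g)=x(g\gamma)$. The space $\Sigma^\Gamma$ carries the flow
\[
\theta_s(x)=x(e)_s\qquad(s\in S).
\]
We also write $\theta$ for its pullback to any space that maps to $\Sigma^\Gamma$. Given $P\subset\Gamma/\Gamma_n$ and $\sigma:P\to\Sigma$, we define the $\Gamma$-space
\[
X(P,\sigma)=\big\{(c,x)\in\Gamma/\Gamma_n\times\Sigma^\Gamma:\ x(g)=\sigma(gc)\text{ whenever }gc\in P\big\}.
\]
The next proposition transfers the game to this space, with an error proportional to $|P|$.

\begin{prop}\label{finite}
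Let $p:\Gamma/\Gamma_n\to\Z$ be a function, and suppose that $p+\lceil\partial\theta\rceil$ is effective on $X(P,\sigma)$. Then
\[
\cork(\Gamma_n)\Big(1-\frac1q\Big)<\sum_{c\in\Gamma/\Gamma_n}p(c)+2d|P|+1,
\]
provided that $\cork(\Gamma_n)\geq1$.
\end{prop}

\begin{proof}
Set $r=\cork(\Gamma_n)$. Fix an epimorphism $\Gamma_n\to\F_r$ and lifts $b_i\in\Gamma_n$ of the generators $a_i$. Regard $W=W_r$ as a $\Gamma_n$-space, and let $Y=\Gamma\times_{\Gamma_n}W$, with its map $\pi:Y\to\Gamma/\Gamma_n$. Extend the $t_i$ by zero to $Y$, and set
\[
\psi=\sum_{i=1}^r(b_i\cdot t_i-t_i).
\]
This function equals $\partial t$ on $W$ and vanishes off $W$. As noted in Section \ref{prelim}, it is the net inflow of a $\frac1q\Z$-valued flow on $Y$ indexed by $S$. Taking fractional and integer parts, we get
\[
\psi=\partial\eta+\partial k,
\]
where $\eta$ is a $Q$-valued flow and $k$ is an integer-valued flow. We view $\eta$ as a map $Y\to\Sigma$ and overwrite it above $P$:
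\[
\eta'(y)=\begin{cases}\sigma(\pi(y)),&\pi(y)\in P;\\ \eta(y),&\pi(y)\notin P.\end{cases}
\]
The map $\Phi(y)=\big(\pi(y),(\eta'(gy))_{g\in\Gamma}\big)$ is continuous and equivariant, takes values in $X(P,\sigma)$, and satisfies $\theta\circ\Phi=\eta'$. Hence $p\circ\pi+\lceil\partial\eta'\rceil$ is effective on $Y$.

Let $\chi$ be the indicator function of $\pi^{-1}(P)$, and set $E=\sum_{s\in S}(s\cdot\chi+\chi)$. Since $|\eta'_s-\eta_s|\leq\chi$, we have $\partial\eta'\leq\psi-\partial k+E$. Both $\partial k$ and $E$ are integer-valued, so
\[
\lceil\partial\eta'\rceil\leq\lceil\psi\rceil-\partial k+E.
\]
It follows that $p\circ\pi+E+\lceil\psi\rceil$ is effective on $Y$. Applying $\cR$ to this function gives $L+\lceil\partial t\rceil$, where $L$ is the constant $\sum_cp(c)+2d|P|$.

By Lemma \ref{transfer}, $L+\lceil\partial t\rceil$ is effective for $\Gamma_n\acts W$. As this action factors through $\F_r$, there is an integer-valued flow $m=(m_1,\dots,m_r)$ on $W_r$ with $L+\lceil\partial t\rceil+\partial m\geq0$. Then $\partial(t+m)>-L-1$ everywhere, and Proposition \ref{game} gives $r(1-\frac1q)<L+1$.
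\end{proof}

We now choose the sets $P$ so that the spaces $X(P,\sigma)$ decrease to a minimal system.

\begin{lem}\label{skeleton}
Let $(\Gamma_n)_{n\geq1}$ be a chain with odometer $Z$, and let $\epsilon>0$. After passing to a subchain with the same first term, there are sets $P_n\subset\Gamma/\Gamma_n$ with $|P_n|<\epsilon N_n$ and maps $\sigma_n:P_n\to\Sigma$ such that the closed invariant sets
\[
X_n=\{(z,x)\in Z\times\Sigma^\Gamma:(z_n,x)\in X(P_n,\sigma_n)\}
\]
are decreasing, and $X=\bigcap_nX_n$ is a minimal, almost one-to-one extension of $Z$ with $M_\Gamma(X)\neq\emptyset$.
\end{lem}

\begin{proof}
Fix finite sets $e\in K_1\subset K_2\subset\cdots$ with union $\Gamma$, and start with $P_1=\emptyset$. Suppose that $\Gamma_n$, $P_n$ and $\sigma_n$ have been chosen. Let $(c_1,y_1),\dots,(c_J,y_J)$ list all pairs of the form $(c,x|_{K_n})$ with $(c,x)\in X(P_n,\sigma_n)$. Each coset $c_j$ is infinite, so we can choose $g_j\in c_j$ such that the sets $K_ng_j$ are pairwise disjoint. Let $D$ be their union.

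Since the chain has trivial intersection, we can take for $\Gamma_{n+1}$ a term so deep that $D$ injects into $\Gamma/\Gamma_{n+1}$ and
\[
\frac{|P_n|}{N_n}+\frac{|D|}{N_{n+1}}<\epsilon.
\]
Let $P_{n+1}$ be the union of the preimage of $P_n$ and the image of $D$. On the first set, define $\sigma_{n+1}$ by lifting $\sigma_n$. On the second, set
\[
\sigma_{n+1}(gg_j\Gamma_{n+1})=y_j(g)\qquad(g\in K_n,\ 1\leq j\leq J).
\]
The two definitions agree on the overlap, because $y_j(g)=\sigma_n(gc_j)$ whenever $gc_j\in P_n$. This completes the recursion, and $X_{n+1}\subset X_n$.

Fix a letter $\ast\in\Sigma$. For $z\in Z$, let $x_z(g)=\sigma_n(gz_n)$ if $gz_n\in P_n$, and $x_z(g)=\ast$ otherwise. The map $z\mapsto(z,x_z)$ is continuous and equivariant, so $X_n$ supports an invariant probability measure. Any weak$^*$ cluster point of these measures is supported on $X$. In particular, $X\neq\emptyset$.

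To prove minimality, let $(z,x),(z',x')\in X$ and $n\geq1$. We have $(z'_n,x'|_{K_n})=(c_j,y_j)$ for some $j$. Choose $\gamma\in\Gamma$ with $\gamma z_{n+1}=g_j\Gamma_{n+1}$. Then $\gamma z_n=z'_n$, and for $g\in K_n$,
\[
(\gamma x)(g)=x(g\gamma)=\sigma_{n+1}(g\gamma z_{n+1})=y_j(g)=x'(g).
\]
As $n$ was arbitrary, $(z',x')$ lies in the orbit closure of $(z,x)$.

Finally, the open set $U=\{z:z_n\in P_n\text{ for some }n\}$ is dense in $Z$, since every coset of $\Gamma_n$ contains an element of $P_{n+1}$. If $z\in\bigcap_gg^{-1}U$ and $(z,x)\in X$, then every coordinate of $x$ is determined by $z$. Hence the extension is almost one-to-one.
\end{proof}

\begin{thm}\label{main}
Let $(\Gamma_n)$ be a chain and let $0<\alpha<\cg(\Gamma_n)$. There are a minimal, almost one-to-one extension $X$ of the odometer, with $M_\Gamma(X)\neq\emptyset$, and a function $f\in C(X,\Z)$ such that
\begin{enumerate}
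\item[(i)] $\mu(f)>\alpha$ for every $\mu\in M_\Gamma(X)$, and
\item[(ii)] $f$ is not effective.
\end{enumerate}
In particular, $\Gamma\acts X$ is a topologically free minimal Cantor action without dynamical comparison. It is free if the chain is normal.
\end{thm}

\begin{proof}
Fix $\kappa$ with $\alpha<\kappa<\cg(\Gamma_n)$. Passing to a subchain, we may assume that $\cork(\Gamma_n)\geq\kappa N_n$ for all $n\geq1$, and that $1/N_1<\kappa-\alpha$. We can then choose $p:\Gamma/\Gamma_1\to\N$ whose mean value $\beta$ lies in $(\alpha,\kappa)$. Next, choose $q\geq2$ and $\epsilon>0$ with
\begin{equation}\label{constants}
\beta+2d\epsilon<\kappa\Big(1-\frac1q\Big).
\end{equation}
Let $X=\bigcap_nX_n$ be given by Lemma \ref{skeleton}, and consider the function
\[
f=p+\lceil\partial\theta\rceil
\]
on $Z\times\Sigma^\Gamma$. For $\mu\in M_\Gamma(X)$, we have $\mu(f)\geq\mu(p)+\mu(\partial\theta)=\beta$, which proves (i).

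Suppose that $f+\partial m\geq0$ on $X$ for an integer-valued flow $m$. Extend $m$ to an integer-valued flow on $Z\times\Sigma^\Gamma$. The set $\{f+\partial m\geq0\}$ is an open neighborhood of $X$, so it contains $X_n$ for all large $n$. Moreover, the locally constant functions $m_s$ factor through $\Gamma/\Gamma_n\times\Sigma^\Gamma$ for all large $n$. Since $X_n$ maps onto $X(P_n,\sigma_n)$, the function $f$ is effective on $X(P_n,\sigma_n)$ for all large $n$. Proposition \ref{finite} then gives
\[
\kappa N_n\Big(1-\frac1q\Big)<\beta N_n+2d\epsilon N_n+1.
\]
Dividing by $N_n$ and letting $n\to\infty$ contradicts \eqref{constants}. This proves (ii).

Comparison fails by Lemma \ref{sets}. The assertions about freeness were noted in Section \ref{prelim}.
\end{proof}

\section{Rank growth and comparison}\label{sect4}

In this section, we show that the loss from rounding a flow is at most proportional to the number of generators. The results here are not needed for the counterexamples.

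\begin{lem}\label{round}
Let $\Delta$ be a group generated by $d\geq1$ elements, and let $W$ be a $\Delta$-space. If $a,b\in C(W,\N)$ satisfy $\nu(a)<\nu(b)$ for every $\nu\in M_\Delta(W)$, then
\begin{enumerate}
\item[(i)] $b-a+d-1$ is effective, and
\item[(ii)] $a\preceq b+4d+1$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a flow $\xi$ such that $g:=b-a-\partial\xi$ is strictly positive. Indeed, otherwise the Hahn--Banach theorem separates the affine space $\{b-a-\partial\xi\}$ from the open cone of strictly positive continuous functions. The separating functional is a positive multiple of a probability measure $\nu$ that vanishes on every $\partial\xi$ and satisfies $\nu(b-a)\leq0$. Locally constant functions are dense, so $\nu$ is invariant, which is a contradiction.

We take integer parts of flows coordinatewise. For any flow $\zeta$, we have $|\partial\zeta-\partial\lfloor\zeta\rfloor|<d$. Thus the integer-valued function $b-a-\partial\lfloor\xi\rfloor$ is greater than $-d$, and (i) follows.

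For (ii), we switch the flow on gradually. Choose a positive integer $J\geq\max_s\max|\xi_s|$, and set
\[
h_j=3d+1+a+\lfloor jg/J\rfloor+\partial\lfloor j\xi/J\rfloor\qquad(0\leq j\leq J).
\]
Without the integer parts, the right-hand side would be $3d+1+(1-\frac jJ)a+\frac jJb$. Hence
\[
a\leq h_0,\qquad h_j\geq2d\ \text{ for all }j,\qquad h_J\leq b+4d+1.
\]
For $j<J$, the flow $m=\lfloor(j+1)\xi/J\rfloor-\lfloor j\xi/J\rfloor$ takes values in $\{-1,0,1\}$, and $h_j+\partial m\leq h_{j+1}$. Write $m_s=1_{U_s}-1_{V_s}$. Then
\[
h_j+\partial m=\Big(h_j-\sum_s(1_{U_s}+1_{sV_s})\Big)+\sum_s(1_{sU_s}+1_{V_s}).
\]
The term in large parentheses is non-negative, because $h_j\geq2d$. Moving $U_s$ by $s$ and $sV_s$ by $s^{-1}$ shows that $h_j\preceq h_j+\partial m$. Therefore $a\preceq h_0\preceq\cdots\preceq h_J\preceq b+4d+1$.
\end{proof}

\begin{thm}\label{upper}
Let $X$ be an extension of the odometer of a chain $(\Gamma_n)$.
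\begin{enumerate}
\item[(i)] If $f\in C(X,\Z)$ satisfies $\mu(f)>\rg(\Gamma_n)$ for every $\mu\in M_\Gamma(X)$, then $f$ is effective.
\item[(ii)] If the chain is normal, $\rg(\Gamma_n)=0$, and $X$ is minimal, then $X$ has dynamical comparison.
\end{enumerate}
\end{thm}

\begin{proof}
Write $d_n=d(\Gamma_n)$. Once $n$ is chosen, $W$ and $\cR$ refer to the map $X\to\Gamma/\Gamma_n$.

(i) By compactness, there is $n$ with $\mu(f)>(d_n-1)/N_n$ for all $\mu$. Write $\cR f-(d_n-1)=b-a$ with $a,b\in C(W,\N)$. By Lemma \ref{transfer}(iii), we have $\nu(a)<\nu(b)$ for all $\nu\in M_{\Gamma_n}(W)$. Lemma \ref{round}(i) shows that $\cR f$ is effective, and hence so is $f$.

(ii) Let $A,B$ be nonempty clopen sets with $\mu(A)<\mu(B)$ for all $\mu$. By compactness, there is $k$ with $\mu(A)+1/N_k<\mu(B)$ for all $\mu$. Let $B_1$ be a nonempty intersection of $B$ with a fiber over $\Gamma/\Gamma_k$, and set $B_0=B\setminus B_1$. Then $\mu(A)<\mu(B_0)$ for all $\mu$.

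By minimality, there is a finite set $K\subset\Gamma$ with $X=K^{-1}B_1$. Choose $n$ so large that $K$ injects into the group $\Gamma/\Gamma_n$ and $N_n\geq(4d_n+1)|K|^2$. Take a maximal family of cosets $c_1,\dots,c_J$ such that the sets $Kc_j$ are pairwise disjoint. The sets $K^{-1}Kc_j$ cover $\Gamma/\Gamma_n$, so $J\geq4d_n+1$.

The fiber over $c_j$ is a translate of $W$. It can be partitioned into clopen sets $W_{j,g}$, $g\in K$, with $gW_{j,g}\subset B_1$. The sets $gW_{j,g}$ lie over distinct cosets, so they are pairwise disjoint. Thus $(4d_n+1)1_W\preceq1_{B_1}$. By Lemmas \ref{transfer} and \ref{round}(ii),
\[
1_A\preceq\cR1_A\preceq\cR1_{B_0}+(4d_n+1)1_W\preceq1_{B_0}+1_{B_1}=1_B.\qedhere
\]
\end{proof}

\begin{rem}
Every chain in $\F_r$ has $\cg=\rg=r-1$. So neither the bound in Theorem \ref{main} nor the bound in Theorem \ref{upper}(i) can be improved in general.
\end{rem}

\section{An application: surface groups and cubulated hyperbolic groups}\label{application}

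It remains to find chains with positive corank gradient. A chain in a finite-index subgroup $\Lambda\leq\Gamma$ is also a chain in $\Gamma$, and its corank gradient is divided by $[\Gamma:\Lambda]$. We start with normal chains.

\begin{prop}\label{surface}
Let $M$ be a connected space obtained from a finite, possibly empty, complex by attaching a compact connected orientable surface $F$ along its possibly empty boundary. Suppose that $\chi(F)<0$, that $\Gamma=\pi_1(M)$ is residually finite, and that each boundary curve of $F$ has infinite order in $\Gamma$. Then every normal chain in $\Gamma$ satisfies $\cg(\Gamma_n)\geq|\chi(F)|/2$.
\end{prop}

\begin{proof}
Let $M_n\to M$ be the cover corresponding to $\Gamma_n$. Its pullback to $F$ is a possibly disconnected surface $F_n$ with $\chi(F_n)=N_n\chi(F)$. A boundary curve of $F$ whose order in $\Gamma/\Gamma_n$ is $o_n$ has $N_n/o_n$ preimages, and $o_n\to\infty$. Hence the number $\beta_n$ of boundary components of $F_n$ satisfies $\beta_n/N_n\to0$. The sum $g_n$ of the genera of the components of $F_n$ is at least $(N_n|\chi(F)|-\beta_n)/2$.

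The interior of $F_n$ contains $g_n$ disjoint simple closed curves whose union disconnects no component of $F_n$, and so does not disconnect $M_n$. Choose disjoint annular neighborhoods of these curves. Collapsing their complement to a point, and each annulus to its transverse interval, gives a map from $M_n$ to a wedge of $g_n$ circles that is surjective on fundamental groups. Thus $\cork(\Gamma_n)\geq g_n$.
\end{proof}

\begin{cor}\label{surfacecor}
Every cocompact Fuchsian group, the fundamental group of every closed hyperbolic surface, and every group as in Proposition \ref{surface} has a free minimal action on the Cantor set that admits an invariant probability measure and does not have dynamical comparison.
\end{cor}

\begin{proof}
A group of the first two kinds is residually finite and has a finite-index subgroup that is the fundamental group of a closed orientable surface of genus at least two. Take a normal chain contained in this subgroup. In all cases, Proposition \ref{surface} gives a normal chain with positive corank gradient, and Theorem \ref{main} applies.
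\end{proof}

We now turn to non-normal chains. It is known that homology and rank can grow faster along such chains than along normal ones \cite{BG04,AN12,Gi13}. We build ours by cutting two finite covers along a common lift of a wall and regluing them crosswise. This follows the hybrid constructions of Gromov--Piatetski-Shapiro \cite{GPS88} and Ab\'ert et al.\ \cite{ABB20}. The use of separability to produce virtual free quotients goes back to Lubotzky \cite{Lu96}.

Recall that $C\leq\Lambda$ is \emph{separable} if it is an intersection of finite-index subgroups, and that its \emph{normal core} is $\bigcap_{h\in\Lambda}hCh^{-1}$. A \emph{non-trivial splitting} of $\Lambda$ over $C$ is a decomposition as an HNN extension over $C$, or as an amalgam over $C$ in which $C$ is proper in both factors. We refer to \cite{Se80} for Bass--Serre theory.

Until the end of the proof of Theorem \ref{split}, we fix a finitely generated group $\Lambda$ that is not virtually cyclic, and a non-trivial splitting of $\Lambda$ over a separable subgroup $C$ with trivial normal core. The Bass--Serre tree $T$ has no leaves, and $\Lambda$ acts faithfully on it. It is not a line, so it has a vertex of degree at least three. For a finite-index subgroup $\Delta\leq\Lambda$, the quotient $\Delta\backslash T$ is a finite connected graph, and we set
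\[
r(\Delta)=1-\chi(\Delta\backslash T).
\]
Since $\Delta$ maps onto the fundamental group of this graph, $\cork(\Delta)\geq r(\Delta)$.

\begin{lem}\label{start}
There is a finite-index subgroup $\Delta\leq\Lambda$ with $r(\Delta)\geq2$.
\end{lem}

\begin{proof}
Choose a vertex in each $\Lambda$-orbit, together with two edges at this vertex, or three if its degree allows. The chosen edges correspond to finitely many distinct cosets $h_jC$. By separability, there is a finite-index subgroup $\Lambda'\geq C$ such that the cosets $h_j\Lambda'$ are distinct. Let $\Delta$ be the normal core of $\Lambda'$. The chosen edges then lie in distinct $\Delta$-orbits. Since $\Lambda$ acts on $\Delta\backslash T$, every vertex of this graph has degree at least two, and some vertex has degree at least three. Hence $\chi(\Delta\backslash T)<0$.
\end{proof}

\begin{lem}\label{hybrid}
Let $\Delta\leq\Lambda$ have finite index and $r(\Delta)\geq2$. For every $g\in\Delta\setminus\{e\}$ and $0<\epsilon<1$, there is a finite-index subgroup $\Delta'\leq\Delta$ such that $g\notin\Delta'$ and
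\[
r(\Delta')-1\geq(1-\epsilon)\,[\Delta:\Delta']\,(r(\Delta)-1).
\]
\end{lem}

\begin{proof}
Removing a non-separating edge from $\Delta\backslash T$ expresses $\Delta$ as an HNN extension
\[
\Delta=\langle V,t\mid tct^{-1}=\varphi(c),\ c\in E\rangle.
\]
Here $E\leq V$ is the stabilizer in $\Delta$ of an edge of $T$, and $V$ contains a conjugate of every vertex and edge stabilizer of $\Delta$. Let $\lambda:\Delta\to\Z$ be the homomorphism with $\lambda(V)=0$ and $\lambda(t)=1$. Write $g$ as a word in $V\cup\{t^{\pm1}\}$, and let $\ell$ be the number of occurrences of $t^{\pm1}$ in it.

The subgroup $E$ is the intersection of $\Delta$ with a conjugate of $C$, so it is separable in $\Delta$. Its normal core in $\Delta$ is trivial. Indeed, the fixed points of the core form a nonempty $\Delta$-invariant subtree. By cocompactness, the distance to this subtree is bounded. If the subtree were proper, a vertex at maximal distance from it would be a leaf. So the core acts trivially on $T$, and is trivial.

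It follows that $h^{-1}gh\notin E$ for some $h\in\Delta$. By separability, there is a finite-index subgroup $\Delta_0\geq E$ with $h^{-1}gh\notin\Delta_0$, so $g$ moves a point of $\Delta/\Delta_0$. For $k$ large, the subgroup $\Delta_1=\Delta_0\cap\lambda^{-1}(k\Z)$ contains $E$ and has index greater than $\ell$ in $\Delta_0$. Thus $g$ moves more than $\ell$ points of $\Omega_1=\Delta/\Delta_1$, and the point $p=\Delta_1$ is fixed by $E$.

Apply the word for $g$ letter by letter to a point of $\Omega_1$. For each occurrence of $t^{\pm1}$, there is exactly one starting point for which this letter traverses the $t$-arrow from $p$ to $tp$, forwards for $t$ and backwards for $t^{-1}$. Hence there is $\omega\in\Omega_1$ with $g\omega\neq\omega$ whose trajectory never uses this arrow.

Let $m$ be a positive integer, let $\Delta$ act on $\Omega_2=\Z/m\Z$ through $\lambda$, and fix $p'\in\Omega_2$. We define a new action of $\Delta$ on $\Omega=\Omega_1\sqcup\Omega_2$. The subgroup $V$ acts as before, and $t$ acts as $t\circ(p\ p')$. The transposition $(p\ p')$ commutes with $E$, because $E$ fixes both points, so the defining relations still hold. The change merges the $t$-cycles of $p$ and $p'$ and leaves all other $t$-cycles and all $V$-orbits intact. The new action is therefore transitive.

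Let $\Delta'$ be the stabilizer of $\omega$ for the new action. The trajectory of $\omega$ under the word for $g$ has not changed, so $g\notin\Delta'$. Moreover, $[\Delta:\Delta']=|\Omega_1|+m$.

Let $x$ be a vertex or an edge of $T$. The cells of $\Delta'\backslash T$ lying over the image of $x$ in $\Delta\backslash T$ correspond to the $\Delta_x$-orbits in $\Omega$. We may choose $x$ in its orbit so that $\Delta_x\leq V$. Then $\Delta_x$ acts on $\Omega_1$ in the original way and on $\Omega_2$ trivially. Summing over the cells of $\Delta\backslash T$ gives
\[
\chi(\Delta'\backslash T)=\chi(\Delta_1\backslash T)+m\,\chi(\Delta\backslash T),
\]
that is, $r(\Delta')=r(\Delta_1)+m(r(\Delta)-1)$. Since $\Delta_1$ does not depend on $m$, the ratio $(r(\Delta')-1)/[\Delta:\Delta']$ tends to $r(\Delta)-1$ as $m\to\infty$. Any sufficiently large $m$ will do.
\end{proof}

\begin{thm}\label{split}
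Let $\Gamma$ be a finitely generated group that is not virtually cyclic, and suppose that a finite-index subgroup $\Lambda\leq\Gamma$ splits non-trivially over a separable subgroup with trivial normal core. Then $\Gamma$ has a chain with positive corank gradient. Consequently, it has a topologically free minimal action on the Cantor set that admits an invariant probability measure and does not have dynamical comparison.
\end{thm}

\begin{proof}
Enumerate $\Lambda\setminus\{e\}=\{g_1,g_2,\dots\}$, and let $\Gamma_1$ be given by Lemma \ref{start}. Suppose that $\Gamma_n$ has been defined, with $r(\Gamma_n)\geq2$. If $g_n\notin\Gamma_n$, set $\Gamma_{n+1}=\Gamma_n$. Otherwise, let $\Gamma_{n+1}$ be given by Lemma \ref{hybrid} with $g=g_n$ and $\epsilon=2^{-n}$. The inequality in that lemma ensures that $r(\Gamma_{n+1})\geq2$. The subgroups $\Gamma_n$ have trivial intersection, and
\[
\frac{\cork(\Gamma_n)}{[\Gamma:\Gamma_n]}\geq\frac{r(\Gamma_n)-1}{[\Gamma:\Gamma_n]}\geq\frac1{[\Gamma:\Gamma_1]}\prod_{j\geq1}(1-2^{-j})>0.
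\]
The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{cor}\label{cubcor}
Let $\Gamma$ be a non-elementary hyperbolic group that acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex. Then $\Gamma$ has a topologically free minimal action on the Cantor set without dynamical comparison.
\end{cor}

\begin{proof}
By Agol's theorem \cite[Theorem 1.1 and Corollary 1.2]{Ag13}, together with \cite{HW08}, the quasiconvex subgroups of $\Gamma$ are separable, and $\Gamma$ has a torsion-free finite-index subgroup $\Lambda$ such that all hyperplanes in the quotient of the cube complex by $\Lambda$ are embedded and two-sided.

Each of the finitely many $\Lambda$-orbits of hyperplanes is then dual to a tree, on which $\Lambda$ acts without inversions and with one orbit of edges. The combinatorial distance between two vertices of the cube complex is the sum of the distances between their images in these trees. Since $\Lambda$ has unbounded orbits in the cube complex, it has no fixed vertex in at least one of the trees. This gives a non-trivial splitting of $\Lambda$ over a hyperplane stabilizer $C$, which has infinite index.

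The group $C$ acts cocompactly on a convex subcomplex, so it is quasiconvex, and hence separable. A quasiconvex subgroup has finite height \cite{GMRS98}: there is a bound on the number of distinct cosets $hC$ for which the conjugates $hCh^{-1}$ can have infinite intersection. So the normal core of $C$ is finite, and therefore trivial. Theorem \ref{split} now applies.
\end{proof}

Corollary \ref{cubcor} covers the fundamental groups of all closed hyperbolic $3$-manifolds, which are cubulated by \cite{KM12,BW12}. It also covers all non-elementary finitely presented $C'(1/6)$ small cancellation groups \cite{Wi04}.

\begin{rem}\label{last}
Let $\Gamma=H\rtimes\Z$ be the fundamental group of a closed hyperbolic $3$-manifold that fibers over the circle, with fiber group $H$. Take a normal chain $(\Lambda_n)$ and set $\Gamma_n=\Lambda_n\cap(H\rtimes k_n\Z)$, where $k_n$ divides $k_{n+1}$. Then $d(\Gamma_n)\leq d(H\cap\Lambda_n)+1$ and $[\Gamma:\Gamma_n]\geq k_n$. So $\rg(\Gamma_n)=0$ if $k_n$ grows fast enough. By Theorem \ref{upper}, all minimal extensions of this odometer have comparison, while Corollary \ref{cubcor} provides another odometer of the same group for which this fails.

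By L\"uck's approximation theorem \cite{Lue94}, a finitely presented group with a normal chain of positive corank gradient has positive first $\ell^2$-Betti number. Hence normal chains cannot be used in Theorem \ref{main} for closed hyperbolic $3$-manifold groups. We do not know whether these groups have \emph{free} minimal Cantor actions without comparison.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABB20} M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault and I. Samet, \emph{On the growth of $L^2$-invariants of locally symmetric spaces, II: exotic invariant random subgroups in rank one}, Int. Math. Res. Not. (2020), 2588--2625.

\bibitem{AN12} M. Ab\'ert and N. Nikolov, \emph{Rank gradient, cost of groups and the rank versus Heegaard genus problem}, J. Eur. Math. Soc. 14 (2012), 1657--1677.

\bibitem{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

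\bibitem{BG04} N. Bergeron and D. Gaboriau, \emph{Asymptotique des nombres de Betti, invariants $\ell^2$ et laminations}, Comment. Math. Helv. 79 (2004), 362--395.

\bibitem{BW12} N. Bergeron and D. T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012), 843--859.

\bibitem{BP26} P. Boldrini and A. Prasad, \emph{Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896 (2026).

\bibitem{BFH16} S. Brandt, O. Fischer, J. Hirvonen, B. Keller, T. Lempi\"ainen, J. Rybicki, J. Suomela and J. Uitto, \emph{A lower bound for the distributed Lov\'asz local lemma}, Proceedings of STOC 2016, 479--488.

\bibitem{CP08} M. I. Cortez and S. Petite, \emph{$G$-odometers and their almost one-to-one extensions}, J. Lond. Math. Soc. 78 (2008), 1--20.

\bibitem{DZ23} T. Downarowicz and G. Zhang, \emph{Symbolic extensions of amenable group actions and the comparison property}, Mem. Amer. Math. Soc. 281 (2023).

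\bibitem{ET26} G. Elek and \'A. Tim\'ar, \emph{The almost finite--purely infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713 (2026).

\bibitem{GGKN23} E. Gardella, S. Geffen, J. Kranz and P. Naryshkin, \emph{Classifiability of crossed products by nonamenable groups}, J. Reine Angew. Math. 797 (2023), 285--312.

\bibitem{GK10} J. Giol and D. Kerr, \emph{Subshifts and perforation}, J. Reine Angew. Math. 639 (2010), 107--119.

\bibitem{Gi13} D. Gir\~ao, \emph{Rank gradient of small covers}, arXiv:1301.4369 (2013).

\bibitem{GMRS98} R. Gitik, M. Mitra, E. Rips and M. Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998), 321--329.

\bibitem{GL26} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702 (2026).

\bibitem{GW95} E. Glasner and B. Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. 6 (1995), 559--579.

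\bibitem{GPS88} M. Gromov and I. Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 66 (1988), 93--103.

\bibitem{HW08} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{KM12} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

\bibitem{Ke20} D. Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020), 3697--3745.

\bibitem{KS20} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020), 1--31.

\bibitem{La05} M. Lackenby, \emph{Expanders, rank and graphs of groups}, Israel J. Math. 146 (2005), 357--370.

\bibitem{LMW26} C. Liu, X. Ma and J. Wu, \emph{Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability}, arXiv:2610.08511 (2026).

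\bibitem{Lu96} A. Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups 1 (1996), 71--82.

\bibitem{Lue94} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem{Ma16} A. S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. 29 (2016), 579--600.

\bibitem{MU17} A. S. Marks and S. T. Unger, \emph{Borel circle squaring}, Ann. of Math. 186 (2017), 581--605.

\bibitem{Me22} J. Melleray, \emph{Clopen type semigroups of actions on $0$-dimensional compact spaces}, arXiv:2210.13203 (2022).

\bibitem{Se80} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem{Wi04} D. T. Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. 14 (2004), 150--214.

\end{thebibliography}

\end{document}
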